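\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathds{1}}
\newcommand{\pr}{\mathds{P}}
\newcommand{\qr}{\mathds{Q}}
\newcommand{\ex}{\mathds{E}}
\newcommand{\R}{\mathds{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\erf}{erf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

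\begin{document}

\title{Fleming--Viot spines pass for immortals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spine of the Fleming--Viot system of $N$ Brownian particles in an arbitrary domain of finite volume converges to the Brownian motion conditioned to live forever. The same holds for Hunt processes with a non-atomic lifetime and a spectral gap in the supremum norm, which proves a conjecture of Burdzy and Engl\"ander for this class. We find the exact asymptotics of the total variation distance on $[0, T]$; the two laws separate when $T$ is of order $N^2$. For Brownian particles and every fixed $N$, the two laws on $[0, \infty)$ are mutually singular. The main tool is an exact duality between Fleming--Viot systems of different sizes, which expresses second moments of any system in terms of a Fleming--Viot couple.
\end{abstract}

\maketitle

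%
%

\section{\uppercase{Introduction}}
\label{sec:intro}

Let $X(t)$ be a Hunt process on a state space $D$, with a finite lifetime $\zeta$, cemetery point $\partial$ and transition operators $P_t$. In the Fleming--Viot system $\bar X(t) = (\bar X_1(t), \ldots, \bar X_N(t))$, introduced in~\cite{bhim,bhm}, $N \ge 2$ particles move as independent copies of $X(t)$, and whenever one of them dies, a uniformly chosen survivor splits into two. We write $\tau_1 < \tau_2 < \ldots$ for the branching times, and $J(t)$ for the number of branchings up to time $t$. If $\tau_\infty = \lim_{l \to \infty} \tau_l$ is finite, the system is said to become \emph{extinct}.

Bieniek and Burdzy~\cite{bb} proved that if $\zeta$ has no atoms, then with probability one the family tree of the particles contains exactly one infinite line of descent, whether or not extinction occurs (see also Theorem~3.1 in~\cite{be}). The path traced by this line is the \emph{spine} $\Sigma(t)$. We set $\Sigma(t) = \partial$ for $t \ge \tau_\infty$. The spine is a path of $X(t)$ kept alive by selection, and the basic question is how it compares with a path kept alive by conditioning. We answer this question under the following two assumptions, where $\|\cdot\|$ is the supremum norm.
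\begin{enumerate}[label=(A\arabic*)]
\item\label{a1} For all $x \in D$ and $t \ge 0$ we have $\pr^x(\zeta = t) = 0$.
\item\label{a2} There are $\lambda > 0$, a probability measure $\alpha$ and a bounded Borel function $\eta > 0$ on $D$ such that
\[
 \lim_{t \to \infty} \sup_{\|f\| \le 1} \|e^{\lambda t} P_t f - \alpha(f) \eta\| = 0 .
\]
\end{enumerate}
In this case $\alpha(\eta) = 1$, $P_t \eta = e^{-\lambda t} \eta$, and the process \emph{conditioned to live forever} is the Doob transform
\[
 \qr^x(F) = \frac{e^{\lambda T}}{\eta(x)} \, \ex^x\bigl(F \, \eta(X(T)) \ind_{\{T < \zeta\}}\bigr) ,
\]
where $F$ is a functional of the path on $[0, T]$. Its invariant distribution is $\pi = \eta \alpha$, and we denote
\[
 \sigma^2 = \lim_{T \to \infty} \frac{1}{T} \var_{\qr^\pi} \int_0^T \eta(X(t)) dt .
\]
For a configuration $\bx \in D^N$ we write
\[
 S(\bx) = \sum_{i = 1}^N \eta(x_i) , \qquad p_i(\bx) = \frac{\eta(x_i)}{S(\bx)} \, , \qquad \qr^\bx = \sum_{i = 1}^N p_i(\bx) \qr^{x_i} .
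\]
Thus, $\qr^\bx$ describes the process started from the empirical distribution of $\bx$ and conditioned to live forever. Finally, let $d(\bx, T) \in [0, 1]$ be the total variation distance between $\qr^\bx$ and the law of the spine of the system started at $\bx$, both restricted to the time interval $[0, T]$.

\begin{theorem}
\label{thm:main}
Assume~\ref{a1} and~\ref{a2}, and let $a > 0$. There is a constant $C$ such that for all $N \ge 2$, all $T \ge 0$, and all $\bx \in D^N$ with $S(\bx) \ge a N$, we have
\begin{equation}
\label{eq:bound}
 d(\bx, T) \le C \, \frac{1 + \sqrt{T}}{N} \, .
\end{equation}
If $\sigma > 0$, and $N$ and $T$ tend to infinity in an arbitrary way, then, uniformly in such $\bx$,
\begin{equation}
\label{eq:profile}
 d(\bx, T) = (1 + o(1)) \erf\biggl(\frac{\lambda \sigma \sqrt{T}}{\sqrt{2} \, N}\biggr) .
\end{equation}
\end{theorem}

Here $\erf u = 2 \pi^{-1/2} \int_0^u e^{-v^2} dv$. In particular, when $\sigma > 0$, the distance tends to zero if $T / N^2 \to 0$, and to one if $T / N^2 \to \infty$.

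Assumption~\ref{a2} does not require any lower bound on the transition kernel near the boundary. For self-dual (or symmetric) processes it is therefore easy to verify.

\begin{corollary}
\label{cor:dual}
Let $X(t)$ be an irreducible, non-conservative, self-dual Hunt process with a finite reference measure $m$. Suppose that it has transition densities with respect to $m$ for all $t > 0$ and all starting points, and that for some $t$ the density is bounded on $D \times D$. Then~\ref{a1} and~\ref{a2} hold, and $\sigma > 0$ unless the ground state is constant. In particular, \eqref{eq:bound} and~\eqref{eq:profile} hold for Brownian particles in every connected open set $D \subseteq \R^d$ of finite volume.
\end{corollary}

\begin{remark}
Weak convergence of the spine to the conditioned process was proved in~\cite{bb} for Markov chains on a finite state space, in~\cite{tough} for normally reflected diffusions in a compact domain with soft killing, and in~\cite{be} for the Brownian motion in a bounded Lipschitz domain with Lipschitz constant less than one. Burdzy and Engl\"ander conjectured in~\cite{be} that it holds for every driving process, perhaps under mild technical assumptions. They also pointed out that their method needs a Lipschitz boundary, and estimates which are available only for the Brownian motion.

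Theorem~\ref{thm:main} proves this conjecture under~\ref{a1} and~\ref{a2}. Besides the processes in Corollary~\ref{cor:dual}, assumption~\ref{a2} covers irreducible finite chains and, more generally, processes whose conditioned distributions converge exponentially fast and uniformly in the starting point~\cite{cv}. It does not cover, for example, the Brownian motion in a half-line.

We do not assume non-extinction, and this is essential. Kwa\'snicki~\cite{k} showed that two Brownian particles in an arbitrary bounded domain never become extinct, but Lin and Lu~\cite{ll} constructed, for every $N \ge 3$, a bounded domain in $\R^3$ in which extinction does occur.
\end{remark}

Can the spine be \emph{equal} in law to the conditioned process for some finite $N$? This question is raised in~\cite{be}. A negative answer is known for $N = 2$ in three cases: for a particular finite chain~\cite{bb}, for the Brownian motion in a half-line~\cite{bt}, and for the Brownian motion in an interval~\cite{bem}. In the last of these papers the invariant measure found in~\cite{k} is used to show that the two laws are singular. We prove that this is so for every $N$ and every domain of finite volume.

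\begin{theorem}
\label{thm:singular}
Consider the Fleming--Viot system of $N \ge 2$ Brownian particles in a connected open set $D \subseteq \R^d$ of finite volume, with an arbitrary initial configuration $\bx$. Then the law of $(\Sigma(t) : t \ge 0)$ and $\qr^\bx$ are mutually singular.
\end{theorem}

Both theorems rest on an identity which seems to be of independent interest. We write $\bar\pr^\bx$ and $\bar\ex^\bx$ for the system started at $\bx$, with as many particles as $\bx$ has coordinates. For $I = (i_1, \ldots, i_k)$ we denote $\bx_I = (x_{i_1}, \ldots, x_{i_k})$.

\begin{theorem}
\label{thm:duality}
Assume~\ref{a1}. Let $2 \le k \le N$, $\bx \in D^N$ and $t \ge 0$, and let $f$ be a bounded Borel function on $D^k$. Then
\[
 \sum_I \bar\ex^\bx \biggl(\Bigl(\frac{N - 1}{N + k - 1}\Bigr)^{J(t)} f(\bar X_I(t))\biggr) = \sum_I \bar\ex^{\bx_I} \biggl(\Bigl(\frac{k - 1}{N + k - 1}\Bigr)^{J(t)} f(\bar X(t))\biggr) .
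\]
Both sums extend over ordered $k$-tuples of distinct elements of $\{1, \ldots, N\}$, and the integrands are understood to be zero when $J(t) = \infty$.
\end{theorem}

The left-hand side involves $N$ particles, and the right-hand side only $k$. In particular, the weighted two-point function of a system of any size is given by the Fleming--Viot couple of~\cite{k}, with each branching penalised by the factor $1 / (N + 1)$.

\begin{remark}
The version of Theorem~\ref{thm:duality} with $k = 1$ is the known unbiasedness of the Fleming--Viot estimator~\cite{cdgr,v}. The closest analogues for $k \ge 2$ that we know of are the moment duality for the neutral Moran model, and the tree expansions for discrete-time Feynman--Kac particle models in~\cite{dpr}. We also borrow two devices from the Monte Carlo literature. Particle systems with a frozen path come from particle Gibbs samplers; see~\cite{adh}, \cite{adm} for continuous time, and~\cite{cdj} for first-order expansions in discrete time. Products of beta variables are used as weights in nested sampling~\cite{skilling}.
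\end{remark}

Five sections follow. Section~\ref{sec:idea} explains where formula~\eqref{eq:profile} comes from. In Section~\ref{sec:duality} we prove a more general form of Theorem~\ref{thm:duality}, and we derive moment estimates. These are used in Section~\ref{sec:frozen} to find the law of the ancestral paths of sampled particles. Theorem~\ref{thm:main} and Corollary~\ref{cor:dual} are proved in Section~\ref{sec:spine}, and Theorem~\ref{thm:singular} in Section~\ref{sec:singular}.

%
%

\section{\uppercase{Idea of the proof}}
\label{sec:idea}

This section is heuristic, apart from the following notation, which is used throughout:
\begin{equation}
\label{eq:tilt}
 \kappa = 2 \lambda \alpha(\eta^2) , \qquad V = 2 \lambda \eta - \kappa , \qquad L_T(\omega) = \exp\biggl(-\frac{1}{N} \int_0^T V(\omega(t)) dt\biggr) .
\end{equation}
Note that $\pi(V) = 0$.

The spine on $[0, T]$ depends on the distant future. We first replace it by the ancestral path of a particle sampled at time $T$ with probabilities $p_j(\bar X(T))$. The process
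\[
 M(t) = e^{\lambda t} (1 - \tfrac{1}{N})^{J(t)} S(\bar X(t)) / S(\bx)
\]
is a martingale. If we use $M(T)$ as a density, then the law of the sampled path $\omega$ becomes exactly $\qr^\bx$, and, given $\omega$, the other particles form a Fleming--Viot system with one frozen path. Without the change of measure, the sampled path therefore has density $\ex_\omega(1 / M(T))$ with respect to $\qr^\bx$, where $\ex_\omega$ refers to the system with $\omega$ frozen.

For $T$ much greater than $N$ the variable $M(T)$ is not concentrated. However, it is a product of many factors close to one, so it should be nearly log-normal, and a log-normal variable satisfies
\[
 \ex(M^{-1}) = \ex(M^2) / (\ex M)^3 .
\]
By duality, the two moments on the right-hand side are expectations for a single particle and for a couple, in which each branching carries a weight of order $1 / N$. They can be found by perturbation theory, and the result is $\ex_\omega(1 / M(T)) \approx L_T(\omega)$.

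In other words, the spine behaves as the conditioned process with an additional killing rate $2 \lambda \eta / N$. This is the cost of competing with its own side branches, which appear at rate $2 \lambda$, and each of which takes over the population with probability about $\eta / N$. Under $\qr^\bx$ the variable $\log L_T$ is nearly Gaussian with variance $4 \lambda^2 \sigma^2 T / N^2$, and this leads to~\eqref{eq:profile}. The same calculation with two frozen paths shows that ancestral lines merge at rate $\kappa / N$, which allows us to return from the sampled path to the spine.

%
%

\section{\uppercase{Us and them}}
\label{sec:duality}

In this section we only assume~\ref{a1}. It guarantees that no two particles die at the same time. All functions are Borel, and they vanish at $\partial$ unless stated otherwise. By $\ind$ we denote the constant one on $D$.

Fix $r \ge 0$ deterministic c\`adl\`ag paths $\omega = (\omega_1, \ldots, \omega_r)$ in $D$, which we call \emph{frozen}, and let
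\[
 \theta_n = n - 1 + 2 r .
\]
We consider $n \ge 1$ \emph{free} particles $Y(t) = (Y_1(t), \ldots, Y_n(t))$, which move as independent copies of $X(t)$. A free particle which dies at time $t$ is reborn at each of the other free particles with probability $1 / \theta_n$, and at each of the points $\omega_b(t)$ with probability $2 / \theta_n$. For $r = 0$ this is the usual Fleming--Viot system. We write $\ex_\omega^{s, \by}$ for the system started at $\by$ at time $s$, and then $J(t)$ counts the deaths in $(s, t]$. We equip the system with the \emph{weight}
\[
 W(t) = B_1 B_2 \cdots B_{J(t)} ,
\]
where $B_l$ are independent of each other and of the particles, with density $\theta_n v^{\theta_n - 1}$ on $(0, 1)$. Thus, $\ex B_l^k = \theta_n / (\theta_n + k)$. We have $W(t) = 0$ for $t \ge \tau_\infty$, and then every expression which contains a positive power of $W(t)$ is taken to be zero.

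For a function $f$ on $D^k$ and $\by \in D^n$, let $U_k f(\by)$ be the average of $f(\by_I)$ over all ordered $k$-tuples $I$ of distinct indices. For $\bz \in D^k$ we define, using the system of $k$ free particles with the same frozen paths,
\[
 A^k_{s, t} f(\bz) = \ex_\omega^{s, \bz} \biggl(\Bigl(\frac{\theta_k}{\theta_n + k}\Bigr)^{J(t)} f(Y(t))\biggr) .
\]
These operators depend on $n$ and $\omega$. By the Markov property, $A^k_{s, t} A^k_{t, t'} = A^k_{s, t'}$.

\begin{lemma}
\label{lem:duality}
If $1 \le k \le n$, $\theta_k > 0$, $\by \in D^n$ and $f$ is bounded, then
\[
 \ex_\omega^{s, \by} \bigl(W(t)^k \, U_k f(Y(t))\bigr) = U_k A^k_{s, t} f(\by) .
\]
\end{lemma}

Theorem~\ref{thm:duality} is the case $r = 0$, $n = N$, with the variables $B_l$ integrated out.

\begin{proof}
For $v \in [s, t]$ and $\bz \in D^k$ let $u_v(\bz) = A^k_{v, t} f(\bz)$. If exactly one coordinate $z_i$ of $\bz$ is equal to $\partial$, we write $\bz[y]$ for $\bz$ with this coordinate replaced by $y$, and we set
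\begin{equation}
\label{eq:boundary}
 u_v(\bz) = \frac{1}{\theta_n + k} \biggl(\sum_{j \ne i} u_v(\bz[z_j]) + 2 \sum_{b = 1}^r u_v(\bz[\omega_b(v)])\biggr) .
\end{equation}
Clearly, $|u_v| \le \|f\|$. We show that the expectation of $W(v)^k \sum_I u_v(Y_I(v))$ is preserved both by the motion and by the rebirths.

\emph{Step 1.} Let $Z$ be the vector of $k$ independent copies of $X$, started at $\bz$ at time $v$, and let $\tau$ be the time of the first death. Conditioning on this death in the definition of $A^k_{v, t}$, we find that
\[
 u_v(\bz) = \ex \, u_{\tau \wedge t'}(Z(\tau \wedge t'))
\]
for $t' = t$. By the Markov property the same is true for every $t' \in [v, t]$, and hence also for a random $t' \in [v, t]$ independent of $Z$. Now consider $n$ independent copies and a $k$-tuple $I$, and let $t'$ be the minimum of $t$ and the death times of the copies not in $I$. Summing over $I$, we see that $\sum_I u_v(Y_I(v))$ keeps its expectation until the next death (before the rebirth) or until time $t$, whichever comes first.

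\emph{Step 2.} Suppose that particle $i$ has just died. Write $\sum_I u_v(Y_I(v)) = \Lambda_0 + \Lambda_1$, where $\Lambda_0$ collects the tuples which do not contain $i$, and $\Lambda_1$ those which do. We add up the values of the whole sum after all possible rebirths, counting free parents once and frozen ones twice. Tuples which do not contain $i$ contribute $\theta_n \Lambda_0$. Tuples $I$ which contain $i$, combined with a parent which is frozen or belongs to $I$, contribute $(\theta_n + k) \Lambda_1$ by~\eqref{eq:boundary}. Tuples $I$ which contain $i$, combined with a free parent outside $I$, produce each $k$-tuple of survivors exactly $k$ times, and so they contribute $k \Lambda_0$. The expected sum after the rebirth is therefore
\[
 \frac{\theta_n + k}{\theta_n} \, (\Lambda_0 + \Lambda_1) .
\]
At the same time $W^k$ is multiplied by an independent factor with mean $\theta_n / (\theta_n + k)$.

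\emph{Step 3.} It follows that $W(v)^k U_k u_v(Y(v))$ evaluated at $v = \tau_l \wedge t$ has expectation $U_k u_s(\by)$ for every $l$. If $\tau_\infty \le t$, then $W(\tau_l) \to 0$, and so the lemma follows by dominated convergence.
\end{proof}

From now on $n = N - r$, with $r$ fixed. We also fix a time step $h > 0$, to be chosen in the next section. The constants $C, c > 0$ and those in $O(\cdot)$ may depend on the process, $a$, $r$ and $h$, but not on $N$, time, the configuration, or the frozen paths. In asymptotic statements $N$ is tacitly assumed to be large enough, and errors for functions and operators are measured in the supremum norm.

Let $r \ge 1$ and $k \le 4$. We have $\theta_n + k = N + O(1)$. Separating the events $J = 0$, $J = 1$ and $J \ge 2$ in the definition of $A^k$, we obtain
\begin{equation}
\label{eq:expansion}
 A^k_{s, s + h} = P_h^{\otimes k} + N^{-1} \Gamma^k_s + O(N^{-2}) ,
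\end{equation}
where $\Gamma^k_s f(\bz) = \theta_k \ex_\omega^{s, \bz}(f(Y(s + h)) \ind_{\{J(s + h) = 1\}})$. By listing the possible victims and parents, we get
\begin{equation}
\label{eq:gamma}
 \Gamma^k_s f^{\otimes k}(\bz) = \sum_i f^\flat(z_i) \prod_{l \ne i} P_h f(z_l) + \sum_{i \ne j} f^\sharp(z_i, z_j) \prod_{l \ne i, j} P_h f(z_l)
\end{equation}
for a bounded function $f$ on $D$, where
\begin{align*}
 f^\flat(x) & = 2 \sum_{b = 1}^r \int_0^h P_{h - v} f(\omega_b(s + v)) \, \pr^x(\zeta \in dv) , \\
 f^\sharp(x, y) & = \int_0^h P_v\bigl((P_{h - v} f)^2\bigr)(y) \, \pr^x(\zeta \in dv) .
\end{align*}
No information about the rate of killing is needed here, because every branching is already weighted by $O(N^{-1})$. This is why the regularity of $D$ plays no role in our results.

\begin{lemma}
\label{lem:moments}
Let $r \ge 1$, and let $f$ and $K$ be functions on $D$ and $D^2$, bounded by one. Under $\ex_\omega^{s, \by}$, the variable $\xi = W(s + h) U_1 f(Y(s + h))$ satisfies
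\begin{align*}
 \ex \xi & = U_1 P_h f(\by) + O(N^{-1}) , & \var \xi & = O(N^{-1}) , \\
 \ex (\xi - \ex \xi)^3 & = O(N^{-2}) , & \ex (\xi - \ex \xi)^4 & = O(N^{-2}) .
\end{align*}
Furthermore, the variance of $W(s + h)^2 U_2 K(Y(s + h))$ is $O(N^{-1})$.
\end{lemma}

\begin{proof}
Denote $f^\circ = f^2 \otimes \ind - f \otimes f$. Counting tuples with repeated indices, we find that
\begin{gather}
\label{eq:product}
 U_j f_1 \cdot U_k f_2 = U_{j + k}(f_1 \otimes f_2) + O(N^{-1}) , \\
\label{eq:power}
 (U_1 f)^k = U_k f^{\otimes k} + \frac{1}{N} \binom{k}{2} U_k(f^\circ \otimes f^{\otimes (k - 2)}) + O(N^{-2})
\end{gather}
for bounded $f_1, f_2$. Let $\mu = U_1 P_h f(\by)$. To evaluate $\ex \xi^k$ for $k \le 4$, we apply~\eqref{eq:power} at time $s + h$, then Lemma~\ref{lem:duality} with~\eqref{eq:expansion} and~\eqref{eq:gamma}, and finally~\eqref{eq:product} and~\eqref{eq:power} at the point $\by$. This gives
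\[
 \ex \xi^k = \mu^k + \frac{b_1 k \mu^{k - 1} + b_2 k (k - 1) \mu^{k - 2}}{N} + O(N^{-2}) ,
\]
where the numbers
\[
 b_1 = U_1 f^\flat(\by) , \qquad b_2 = U_2\bigl(f^\sharp + \tfrac{1}{2} P_h^{\otimes 2} f^\circ - \tfrac{1}{2} (P_h f)^\circ\bigr)(\by)
\]
are bounded and do not depend on $k$. Consequently, if $q$ is a polynomial of degree at most four with bounded coefficients, then
\[
 \ex q(\xi) = q(\mu) + N^{-1} (b_1 q'(\mu) + b_2 q''(\mu)) + O(N^{-2}) .
\]
The choice $q(v) = v$ shows that $\ex \xi - \mu = O(N^{-1})$, and the choice $q(v) = (v - \ex \xi)^k$ with $k = 2, 3, 4$ gives the other three estimates.

Similarly, by~\eqref{eq:product}, Lemma~\ref{lem:duality} and~\eqref{eq:expansion}, the $j$th moment of $W^2 U_2 K$ is equal to $(U_2 P_h^{\otimes 2} K(\by))^j + O(N^{-1})$ for $j = 1, 2$. This proves the last claim.
\end{proof}

For the system with no frozen paths we need an exponential variant of the $L^2$ estimates given in~\cite{cdgr,v}.

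\begin{lemma}
\label{lem:exp}
If $\|f\| \le 1$, $t \ge 0$, $0 < \eps \le 1$ and $\bx \in D^N$, then
\[
 \bar\pr^\bx\bigl(|W(t) U_1 f(\bar X(t)) - U_1 P_t f(\bx)| > \eps\bigr) \le 2 e^{-c N \eps^2} .
\]
\end{lemma}

\begin{proof}
Here $\theta_N = N - 1$, so a factor $B$ of the weight has mean $1 - 1 / N$, and $E = -(N - 1) \log B$ is a standard exponential variable. Let $K = 2 \ex((1 + E)^2 e^{(1 + E) / 2}) \ge 2$, and let $|z| \le 1 / (2 K)$. For $v \le t$ and $w \in [0, 1]$ define
\[
 g(v, x, w) = \log \ex^x e^{z w f(X(t - v))} , \qquad g(v, \partial, w) = 0 .
\]
Then $|g(v, x, w)| \le |z| w$, and $g(v, x, B w) \le B g(v, x, w)$ by Jensen's inequality. Consider
\[
 Z(v) = \exp\biggl(K z^2 N W(v) + \sum_{i = 1}^N g(v, \bar X_i(v), W(v))\biggr) .
\]
By independence and the strong Markov property, the expectation of $Z$ is preserved until the next death. Let $w$ be the weight at this moment, and let $g_1, \ldots, g_{N - 1}$ be the terms which correspond to the survivors. If survivor $j$ is chosen to be the parent, then $\log Z$ increases by at most
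\[
 \xi = (B - 1)(g_1 + \ldots + g_{N - 1}) + B g_j - K z^2 N w (1 - B) .
\]
Averaging over $j$ and $B$ gives $\ex \xi = -K z^2 w$. Since $(N - 1)(1 - B) \le E$, we also have $|\xi| \le 2 |z| w (1 + E) \le (1 + E) / 2$. Hence
\[
 \ex e^\xi \le 1 + \ex \xi + \tfrac{1}{2} \ex(\xi^2 e^{|\xi|}) \le 1 - K z^2 w + K z^2 w^2 \le 1 .
\]
Thus, $Z(\tau_l \wedge t)$ is a supermartingale. Letting $l \to \infty$, we obtain
\[
 \bar\ex^\bx \exp\bigl(z N W(t) U_1 f(\bar X(t))\bigr) \le Z(0) \le \exp\bigl(z N U_1 P_t f(\bx) + (K + 1) z^2 N\bigr) .
\]
It remains to use Markov's inequality with $z = \pm \eps / (2 K + 2)$.
\end{proof}

%
%

\section{\uppercase{The thin ice}}
\label{sec:frozen}

We now assume both~\ref{a1} and~\ref{a2}. Let $\tilde P_t = e^{\lambda t} P_t$ and $\Pi f = \alpha(f) \eta$. By~\ref{a2} we have $\tilde P_t \Pi = \Pi \tilde P_t = \Pi = \Pi^2$. Hence $\tilde P_t - \Pi$ is a semigroup whose norm tends to zero, and so
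\begin{equation}
\label{eq:gap}
 \|\tilde P_t - \Pi\| \le C e^{-\gamma t}
\end{equation}
for some $\gamma > 0$. Furthermore, $\alpha P_t = e^{-\lambda t} \alpha$, so that under $\pr^\alpha$ the lifetime is exponential with parameter $\lambda$. We may assume that $a \le \tfrac{1}{4}$. We choose $h$ so large that
\[
 \|\tilde P_h - \Pi\| \le a , \qquad \|\tilde P_h^{\otimes 2} - \Pi^{\otimes 2}\| \le \tfrac{1}{2} ,
\]
and we set $\varrho = a e^{-\lambda h} / (2 \|\eta\|)$.

A configuration $\bx \in D^N$ is \emph{good} if $S(\bx) \ge a N$. In a system with frozen paths, this refers to all $N$ particles, free and frozen. The step from time $l h$ to $(l + 1) h$ is \emph{good} if it ends before $\tau_\infty$ in a good configuration, and $W((l + 1) h) \ge \varrho W(l h)$. When $T$ is a multiple of $h$, we write $G_T$ for the event that all steps in $[0, T]$ are good.

\begin{lemma}
\label{lem:good}
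A step which starts in a good configuration fails to be good with probability $O(N^{-2})$ if $r \ge 1$, and $O(e^{-c N})$ if $r = 0$. In particular, for every good $\bx$,
\begin{equation}
\label{eq:good}
 \bar\pr^\bx(G_T^c) \le C T e^{-c N} .
\end{equation}
\end{lemma}

\begin{proof}
If $\by$ lists the free particles, then $U_1 \eta(\by) \ge a - O(N^{-1})$. Let $u = U_1 P_h \eta(\by)$ and $v = U_1 P_h \ind(\by)$. Then
\[
 u = e^{-\lambda h} U_1 \eta(\by) , \qquad u / \|\eta\| \le v \le e^{-\lambda h} (U_1 \eta(\by) + a) ,
\]
and so $v \ge 2 \varrho - O(N^{-1})$ and $u / v \ge \tfrac{1}{2} - O(N^{-1})$. Since $a \le \tfrac{1}{4}$, there is a constant $\eps > 0$ such that the step is good whenever $|W - v| \le \eps$ and $|W U_1 \eta(Y) - u| \le \eps$ at its end. We apply the fourth moment bound of Lemma~\ref{lem:moments} if $r \ge 1$, and Lemma~\ref{lem:exp} if $r = 0$.
\end{proof}

Frozen paths appear through the following change of measure; compare~\cite{adh,adm}. We write $j \succ i$ if particle $j$ at time $T$ descends from particle $i$ at time $0$, and $H_j$ for its ancestral path on $[0, T]$. By $\Xi$ we denote the history on $[0, T]$ of the weight and of the unlabelled configuration of all $N$ particles.

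\begin{lemma}
\label{lem:change}
Let $1 \le r < N$ and $\bx \in D^N$. Let $i_1, \ldots, i_r$ be distinct, and let $\by$ list the remaining coordinates of $\bx$. If $F \ge 0$ vanishes when $\tau_\infty \le T$, then
\[
 \bar\ex^\bx \biggl(W(T)^r \sum_{j_1 \succ i_1, \ldots, j_r \succ i_r} F(H_{j_1}, \ldots, H_{j_r}, \Xi)\biggr) = \int \ex_\omega^{0, \by} F(\omega, \Xi) \prod_{b = 1}^r \pr^{x_{i_b}}(d\omega_b , \, \zeta > T) .
\]
\end{lemma}

\begin{proof}
To choose $j_1, \ldots, j_r$ is the same as to mark the particles $i_1, \ldots, i_r$, and to pass the mark to one of the two offspring whenever a marked particle splits, in such a way that no marked particle dies by time $T$. The two offspring are exchangeable, so we may always leave the mark with the parent and count such a branching twice. Then the marked particles are independent copies of $X(t)$, required to survive until time $T$. Given their paths, the other particles evolve as the free ones, except that the choices of parents have weights $1 / (N - 1)$ and $2 / (N - 1)$ rather than $1 / \theta_n$ and $2 / \theta_n$, where $\theta_n = N - 1 + r$. This leaves a factor $\theta_n / (N - 1)$ for each branching. Together with $B_l^r$, it turns the density $(N - 1) v^{N - 2}$ of $B_l$ into $\theta_n v^{\theta_n - 1}$. The identity thus holds on each of the events $\{J(T) = l\}$, and we sum over $l$.
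\end{proof}

The next result is the core of the paper. Its error term is multiplicative and uniform over all paths, and it stays bounded up to times of order $N^2$. Recall the notation~\eqref{eq:tilt}.

\begin{proposition}
\label{prop:key}
Fix $r \ge 1$. Let $\bx$ be good, let $T$ be a multiple of $h$, and let $i_1, \ldots, i_r$ be distinct. For every nonnegative functional $F$ of $r$ paths on $[0, T]$,
\begin{align*}
 & \bar\ex^\bx \biggl(\ind_{G_T} \sum_{j_1 \succ i_1, \ldots, j_r \succ i_r} F(H_{j_1}, \ldots, H_{j_r}) \prod_{b = 1}^r p_{j_b}(\bar X(T))\biggr) \\
 & \qquad = \exp\biggl(-\binom{r}{2} \frac{\kappa T}{N} + O\Bigl(\frac{1}{N} + \frac{T}{N^2}\Bigr)\biggr) \int F(\omega) \prod_{b = 1}^r p_{i_b}(\bx) L_T(\omega_b)^r \, \qr^{x_{i_b}}(d\omega_b) .
\end{align*}
\end{proposition}

\begin{proof}
We work with the frozen paths $\omega$ and the free particles started at $\by$, as in Lemma~\ref{lem:change}. We denote $\psi(t) = 2 \lambda \sum_b \eta(\omega_b(t))$ and $\nu = \binom{r + 1}{2}$. There are three steps.

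\emph{Step 1.} We begin with a single particle and a couple. For $k = 1, 2$ and $0 \le l \le T / h$ write
\[
 u_{k, l} = A^k_{l h, T} \eta^{\otimes k} = c_{k, l} (\eta^{\otimes k} + g_{k, l}) , \qquad \text{where } \alpha^{\otimes k}(g_{k, l}) = 0 .
\]
For $l = T / h$ we have $c_{k, l} = 1$ and $g_{k, l} = 0$. By~\eqref{eq:expansion}, $e^{k \lambda h} A^k_{l h, (l + 1) h} = \tilde P_h^{\otimes k} + \Delta$, where $\Delta = \Delta_{k, l}$ has norm $O(N^{-1})$. Therefore,
\[
 e^{k \lambda h} u_{k, l} = c_{k, l + 1} \bigl(\eta^{\otimes k} + (\tilde P_h^{\otimes k} - \Pi^{\otimes k}) g_{k, l + 1} + \Delta (\eta^{\otimes k} + g_{k, l + 1})\bigr) .
\]
The middle term has integral zero with respect to $\alpha^{\otimes k}$. If $\|g_{k, l + 1}\| \le 1$, it follows that
\[
 \|g_{k, l}\| \le (1 + O(N^{-1})) \bigl(\tfrac{1}{2} \|g_{k, l + 1}\| + O(N^{-1})\bigr) .
\]
By backward induction, for all $l$ we have
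\begin{equation}
\label{eq:recursion}
 g_{k, l} = O(N^{-1}) , \qquad e^{k \lambda h} \frac{c_{k, l}}{c_{k, l + 1}} = 1 + \alpha^{\otimes k}(\Delta \eta^{\otimes k}) + O(N^{-2}) .
\end{equation}
Since $\pr^\alpha(\zeta \in dv) = \lambda e^{-\lambda v} dv$, the functions in~\eqref{eq:gamma} with $f = \eta$ and $s = l h$ satisfy
\[
 \alpha(\eta^\flat) = e^{-\lambda h} \int_{l h}^{(l + 1) h} \psi(t) dt , \qquad \alpha^{\otimes 2}(\eta^\sharp) = e^{-2 \lambda h} \, \frac{\kappa h}{2} \, , \qquad \alpha(P_h \eta) = e^{-\lambda h} .
\]
Using this in~\eqref{eq:recursion} and multiplying over $l$, we get
\begin{equation}
\label{eq:c}
 \log c_{k, 0} = -k \lambda T + \frac{k}{N} \int_0^T \psi(t) dt + \binom{k}{2} \frac{\kappa T}{N} + O\Bigl(\frac{T}{N^2}\Bigr) .
\end{equation}

\emph{Step 2.} By Lemma~\ref{lem:duality},
\[
 M_l = W(l h) \, U_1 u_{1, l}(Y(l h)) \qquad \text{and} \qquad M_l' = W(l h)^2 \, U_2 u_{2, l}(Y(l h))
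\]
are martingales with respect to the natural filtration $\mathscr F_{l h}$. Let $\Psi_l = M_l^{-r} (M_l' / M_l^2)^\nu$. We claim that on $G_{l h}$,
\begin{equation}
\label{eq:onestep}
 \ex_\omega^{0, \by}\bigl(\ind_{G_{(l + 1) h}} \Psi_{l + 1} \big| \mathscr F_{l h}\bigr) = (1 + O(N^{-2})) \Psi_l .
\end{equation}
In the rest of this step $\ex$ stands for this conditional expectation. Denote $\mu = U_1 \eta(Y(l h)) \ge a / 2$, $w = W((l + 1) h) / W(l h)$ and $Y = Y((l + 1) h)$. By~\eqref{eq:recursion},
\begin{align*}
 \xi & = M_{l + 1} / M_l = w \, U_1 f(Y) , & f & = e^{\lambda h} \mu^{-1} \eta + O(N^{-1}) , \\
 \xi' & = M'_{l + 1} / M'_l = w^2 \, U_2 K(Y) , & K & = f \otimes f + O(N^{-1}) ,
\end{align*}
where the functions $f$ and $K$ are $\mathscr F_{l h}$-measurable. Let $\eps = \xi - 1$ and
\[
 \delta = \xi' - \xi^2 = w^2 \, U_2\bigl(K - f \otimes f - n^{-1} (f^2 \otimes \ind - f \otimes f)\bigr)(Y) .
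\]
The function to which $U_2$ is applied here is $O(N^{-1})$. Hence $\delta = O(N^{-1})$, and by Lemma~\ref{lem:moments}, $\var \delta = O(N^{-3})$. Since $\ex \xi = \ex \xi' = 1$, we have
\begin{equation}
\label{eq:cancel}
 \ex \eps = 0 , \qquad \ex \delta = -\ex \eps^2 .
\end{equation}
Lemma~\ref{lem:moments} also gives $\ex \eps^2 = O(N^{-1})$, and then, together with the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:small}
 \ex \eps^3 = O(N^{-2}) , \qquad \ex \eps^4 = O(N^{-2}) , \qquad \ex(\delta \eps) = O(N^{-2}) .
\end{equation}
If the step is good, then $c \le \xi \le C$, and so, by Taylor's formula,
\begin{align*}
 \frac{\Psi_{l + 1}}{\Psi_l} & = \xi^{-r} \Bigl(1 + \frac{\delta}{\xi^2}\Bigr)^\nu \\
 & = 1 - r \eps + \nu (\eps^2 + \delta) - \binom{r + 2}{3} \eps^3 - \nu (r + 2) \delta \eps + O(\eps^4 + N^{-2}) .
\end{align*}
The polynomial on the right-hand side is bounded, and by~\eqref{eq:cancel} and~\eqref{eq:small} its expectation is $1 + O(N^{-2})$. By Lemma~\ref{lem:good}, restricting it to good steps changes the expectation by $O(N^{-2})$. This proves~\eqref{eq:onestep}.

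\emph{Step 3.} Let $S_T$ be the sum of $\eta$ over all $N$ particles at time $T$. On $G_T$ we have
\begin{align*}
 \Psi_{T / h} & = (1 + O(N^{-1})) \, (W(T) S_T / N)^{-r} , \\
 \Psi_0 & = (1 + O(N^{-1})) \, (S(\bx) / N)^{-r} \, c_{1, 0}^{-r - 2 \nu} c_{2, 0}^\nu .
\end{align*}
We iterate~\eqref{eq:onestep} and we use~\eqref{eq:c}. Since $\psi(t) = r \kappa + \sum_b V(\omega_b(t))$ and $r^2 - \nu = \binom{r}{2}$, we arrive at
\[
 \ex_\omega^{0, \by} \frac{\ind_{G_T}}{(W(T) S_T)^r} = \frac{e^{r \lambda T}}{S(\bx)^r} \exp\biggl(-\binom{r}{2} \frac{\kappa T}{N} + O\Bigl(\frac{1}{N} + \frac{T}{N^2}\Bigr)\biggr) \prod_{b = 1}^r L_T(\omega_b)^r .
\]
To complete the proof, we apply Lemma~\ref{lem:change} to the functional
\[
 \ind_{G_T} (W(T) S_T)^{-r} F(\omega) \prod_{b = 1}^r \eta(\omega_b(T)) . \qedhere
\]
\end{proof}

%
%

\section{\uppercase{The show must go on}}
\label{sec:spine}

In this section we pass from sampled particles to the spine. First we collect some standard estimates for the conditioned process. Denote $I_T = \int_0^T V(X(t)) dt$, so that $L_T = e^{-I_T / N}$, and for complex $z$ let
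\[
 \tilde P^z_T f(x) = e^{\lambda T} \ex^x\bigl(e^{z I_T} f(X(T))\bigr) = \eta(x) \, \qr^x\biggl(e^{z I_T} \frac{f(X(T))}{\eta(X(T))}\biggr) .
\]
We will often use the fact that for a good $\bx$,
\begin{equation}
\label{eq:inverse}
 \sum_{i = 1}^N \frac{p_i(\bx)}{\eta(x_i)} \le \frac{1}{a} \, .
\end{equation}

\begin{lemma}
\label{lem:q}
For all $x \in D$ and $T \ge 0$,
\begin{equation}
\label{eq:q1}
 \qr^x\biggl(\frac{1}{\eta(X(T))}\biggr) \le \frac{C}{\eta(x)} \, , \qquad |\qr^x(I_T)| \le \frac{C}{\sqrt{\eta(x)}} \, , \qquad \qr^x(I_T^2) \le \frac{C T}{\sqrt{\eta(x)}} \, .
\end{equation}
Furthermore, there is a function $\beta(z) = 2 \lambda^2 \sigma^2 z^2 + O(|z|^3)$ such that for all $z$ in a neighbourhood of zero and all multiples $T$ of $h$,
\begin{equation}
\label{eq:q2}
 \|\tilde P^z_T\| \le C |e^{T \beta(z)}| , \qquad \tilde P^z_T \eta = e^{T \beta(z)} (\eta + O(|z|)) .
\end{equation}
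\end{lemma}

\begin{proof}
The transition operators of the conditioned process are $Q_t f = \tilde P_t(\eta f) / \eta$. By~\eqref{eq:gap}, $Q_t(1 / \eta) \le C / \eta$, and so, by Jensen's inequality, $Q_t(\eta^{-1/2}) \le C \eta^{-1/2}$. Since $\alpha(\eta V) = 0$, we also have
\[
 |Q_t V| \le C \min\{1, e^{-\gamma t} / \eta\} \le C e^{-\gamma t / 2} \eta^{-1/2} .
\]
It follows that $|Q_s(V Q_t V)| \le C e^{-\gamma t / 2} \eta^{-1/2}$. Integration gives~\eqref{eq:q1}, as well as the existence of the limit which defines $\sigma^2$.

The operator $\tilde P^z_h$ is an entire function of $z$. For $z = 0$ it has the simple eigenvalue $1$ with eigenprojection $\Pi$, and the rest of its spectrum lies in the disc of radius $\tfrac{1}{4}$. By analytic perturbation theory (Section~VII.1 in~\cite{kato}), for small $z$ and $l \ge 1$ we have
\[
 \tilde P^z_{l h} = (\tilde P^z_h)^l = e^{l h \beta(z)} \Pi_z + R_z^l ,
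\]
where $\beta$ is analytic, $\beta(0) = 0$, $\Pi_z = \Pi + O(|z|)$, $R_z \Pi_z = 0$ and $\|R_z^l\| \le C 2^{-l}$. Since $R_z^l \eta = R_z^l(\eta - \Pi_z \eta)$, we obtain~\eqref{eq:q2}. Integrating with respect to $\alpha$, we see that $T^{-1} \log \qr^\pi(e^{z I_T})$ converges to $\beta(z)$ uniformly in a complex neighbourhood of zero. Hence $\beta'(0) = \pi(V) = 0$ and $\beta''(0) = 4 \lambda^2 \sigma^2$.
\end{proof}

Let $q_i(\bx)$ be the probability that the spine starts with particle $i$. We also denote
\[
 R = h \lceil N / h \rceil , \qquad p^T_i(\bx) = \bar\ex^\bx \biggl(\ind_{G_T} \sum_{j \succ i} p_j(\bar X(T))\biggr) .
\]

\begin{lemma}
\label{lem:fixation}
If $\bx$ is good and $T \in \{R, 2 R, \ldots, N R\}$, then
\[
 \sum_{i = 1}^N |p^T_i(\bx) - p_i(\bx)| \le \frac{C}{N} \, , \qquad \sum_{i = 1}^N |q_i(\bx) - p_i(\bx)| \le \frac{C}{N} \, .
\]
\end{lemma}

\begin{proof}
Fix $A \subseteq \{1, \ldots, N\}$, and let $Z_t$ be the sum of $p_j(\bar X(t))$ over the descendants of the particles in $A$.

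\emph{Step 1.} Since $I_R / N$ is bounded, we have $L_R = 1 - I_R / N + O(I_R^2 / N^2)$. Proposition~\ref{prop:key} with $r = 1$ and~\eqref{eq:q1} imply that
\[
 |p^R_i(\bx) - p_i(\bx)| \le \frac{C p_i(\bx)}{N \sqrt{\eta(x_i)}} \, .
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:inverse},
\begin{equation}
\label{eq:drift}
 \bigl|\bar\ex^\bx(\ind_{G_R} (Z_R - Z_0))\bigr| = \biggl|\sum_{i = 1}^N (\ind_A(i) - Z_0)(p^R_i(\bx) - p_i(\bx))\biggr| \le \frac{C}{N} \sqrt{Z_0 (1 - Z_0)} .
\end{equation}

\emph{Step 2.} Let $t$ be a multiple of $h$, and let $n_t$ be the number of ordered pairs of particles at time $t$ with different ancestors at time $0$. We apply Proposition~\ref{prop:key} with $r = 2$ and $F = 1 / (\eta(\omega_1(t)) \eta(\omega_2(t)))$, and we sum over $i_1 \ne i_2$. By~\eqref{eq:q2},
\[
 \bar\ex^\bx \frac{\ind_{G_t} n_t}{S(\bar X(t))^2} \le C e^{-\kappa t / N + C t / N^2} \biggl(\frac{N \|\tilde P^{-2/N}_t\|}{S(\bx)}\biggr)^2 \le C e^{-\kappa t / (2 N)} .
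\]
We have $Z_t (1 - Z_t) \le \|\eta\|^2 n_t / S(\bar X(t))^2$ and $S(\bar X(t)) \le N \|\eta\|$. Therefore,
\begin{equation}
\label{eq:merge}
 \bar\ex^\bx\bigl(\ind_{G_t} Z_t (1 - Z_t)\bigr) \le C e^{-\kappa t / (2 N)} , \qquad \bar\pr^\bx(G_t , \, n_t > 0) \le C N^2 e^{-\kappa t / (2 N)} .
\end{equation}

\emph{Step 3.} By the Markov property, \eqref{eq:drift} can be used at each of the times $l R$. Combining this with~\eqref{eq:merge} and~\eqref{eq:good}, we obtain
\[
 \bigl|\bar\ex^\bx(\ind_{G_T} Z_T) - Z_0\bigr| \le \frac{C}{N} \sum_{l = 0}^\infty e^{-\kappa l / 4} + \bar\pr^\bx(G_T^c) \le \frac{C}{N} \, .
\]
As $A$ is arbitrary, the first claim follows. Now take $T = N R$. On the event $G_T \cap \{n_T = 0\}$ all particles have the same ancestor, and so $Z_T$ is the indicator of the event that the spine starts in $A$. By~\eqref{eq:merge} and~\eqref{eq:good}, the complement has probability $O(e^{-c N})$. This gives the second claim.
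\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The distance $d(\bx, T)$ is at most one, and it is nondecreasing in $T$. We may therefore assume that $N$ is large and that $T$ is a multiple of $h$. Below, $\|\cdot\|_1$ is the total variation norm of a signed measure. We proceed in four steps.

\emph{Step 1.} Let $\mathscr S_T$ be the law of the spine on $[0, T]$, and define the sub-probability measure
\[
 \mathscr N_T(F) = \bar\ex^\bx\biggl(\ind_{G_T} \sum_{j = 1}^N p_j(\bar X(T)) F(H_j)\biggr) .
\]
Given the history up to a time $T < \tau_\infty$, the spine passes through particle $j$ with probability $q_j(\bar X(T))$. By Lemma~\ref{lem:fixation} and~\eqref{eq:good},
\begin{equation}
\label{eq:sample}
 \|\mathscr S_T - \mathscr N_T\|_1 \le C / N \qquad \text{when } T \le N^3 .
\end{equation}
By Proposition~\ref{prop:key} with $r = 1$, the density of $\mathscr N_T$ with respect to $\qr^\bx$ is equal to $L_T \exp(O(N^{-1} + T N^{-2}))$. If $T \le 2 N^2$, then $\qr^\bx(L_T^2) \le C$ by~\eqref{eq:q2}, and hence
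\begin{equation}
\label{eq:distance}
 d(\bx, T) = \tfrac{1}{2} \qr^\bx(|L_T - 1|) + O(N^{-1} + T N^{-2}) .
\end{equation}
We have $|L_T - 1| \le (1 + L_T) |I_T| / N$, and $\qr^\bx(I_T^2) \le C T$ by~\eqref{eq:q1} and~\eqref{eq:inverse}. The Cauchy--Schwarz inequality now gives~\eqref{eq:bound} for $T \le 2 N^2$. For greater $T$ there is nothing to prove.

\emph{Step 2.} It suffices to prove~\eqref{eq:profile} along sequences of $N$, $T$ and $\bx$ for which $T / N^2$ has a limit $s \in [0, \infty]$. By~\eqref{eq:q2}, for every real $z$,
\[
 \qr^\bx\bigl(e^{z I_T / \sqrt{T}}\bigr) = e^{T \beta(z / \sqrt{T})} \bigl(1 + O(|z| / \sqrt{T})\bigr) \to e^{2 \lambda^2 \sigma^2 z^2} .
\]
Thus, $I_T / \sqrt{T}$ converges in distribution to $2 \lambda \sigma \xi$, with $\xi$ standard Gaussian, and its exponential moments remain bounded. If $s = 0$, then~\eqref{eq:distance} gives
\[
 d(\bx, T) = (1 + o(1)) \frac{\lambda \sigma \sqrt{T}}{N} \, \ex |\xi| .
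\]
This is~\eqref{eq:profile}, because $\erf(u / \sqrt{2}) \sim u \, \ex |\xi|$ as $u \to 0$.

\emph{Step 3.} Suppose that $0 < s < \infty$. The error in~\eqref{eq:distance} is no longer small, and we remove it by splitting $[0, T]$ into blocks of length $R' = R \lceil \sqrt{N} \rceil$. By monotonicity, we may assume that $T = k R'$, where $k = O(\sqrt{N})$ is an integer. For a good $\by \in D^N$ and an index $i$ define the kernel
\[
 \mathscr K F(\by, i) = \frac{1}{p_i(\by)} \, \bar\ex^\by\biggl(\ind_{G_{R'}} \sum_{j \succ i} p_j(\bar X(R')) F(H_j, \bar X(R'), j)\biggr) .
\]
It produces a path on $[0, R']$, a new good configuration and a new index, and its total mass is $p^{R'}_i(\by) / p_i(\by)$. If we choose $i$ with probability $p_i(\bx)$, apply the kernel $k$ times and concatenate the paths, then, by the Markov property, we obtain $\mathscr N_T$. After any number of applications, the conditional distribution of the current index, given the current configuration $\by$, is $(p_j(\by))$.

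Let $\hat{\mathscr K}$ be the kernel $\mathscr K$ normalised to have mass one, and let $\hat{\mathscr N}_T$ be the probability measure on paths built from $\hat{\mathscr K}$ in the same way. We replace the kernels one at a time, from the last to the first. By the preceding observation and Lemma~\ref{lem:fixation},
\[
 \|\mathscr N_T - \hat{\mathscr N}_T\|_1 \le k \sup_{\by \text{ good}} \sum_{i = 1}^N |p^{R'}_i(\by) - p_i(\by)| \le \frac{C k}{N} \to 0 .
\]
Let $\hat\qr^y$ be the law on paths of length $R'$ with density $L_{R'} / \qr^y(L_{R'})$ with respect to $\qr^y$. Let $\hat\qr_T$ be the Markov concatenation of $k$ such pieces, started at $x_i$ with probability $p_i(\bx)$. By Proposition~\ref{prop:key}, the path produced by $\hat{\mathscr K}$ from $(\by, i)$ has density $1 + O(N^{-1/2})$ with respect to $\hat\qr^{y_i}$. Since $y_i$ is the endpoint of the previous piece, the same is true under $\hat{\mathscr N}_T$ for the conditional law of each piece given the preceding path. Relative entropy is bounded by the $\chi^2$ divergence, so each piece contributes $O(N^{-1})$ to the relative entropy of $\hat{\mathscr N}_T$ with respect to $\hat\qr_T$. By the chain rule and Pinsker's inequality,
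\[
 \|\hat{\mathscr N}_T - \hat\qr_T\|_1 \le C \sqrt{k / N} \to 0 .
\]
Together with~\eqref{eq:sample}, this shows that $\|\mathscr S_T - \hat\qr_T\|_1 \to 0$.

\emph{Step 4.} By~\eqref{eq:q2}, the density of $\hat\qr_T$ with respect to $\qr^\bx$ is
\[
 \Lambda = L_T \prod_{l = 0}^{k - 1} \frac{1}{\qr^{X(l R')}(L_{R'})} = L_T \, e^{-T \beta(-1 / N)} \prod_{l = 0}^{k - 1} \biggl(1 + O\Bigl(\frac{1}{N \eta(X(l R'))}\Bigr)\biggr)^{-1} .
\]
By~\eqref{eq:q1} and~\eqref{eq:inverse}, the sum of $1 / (N \eta(X(l R')))$ over $l < k$ has expectation $O(k / N)$ under $\qr^\bx$. Hence the last product converges to one in probability. With $u = \lambda \sigma \sqrt{s}$, Step~2 shows that $\Lambda$ converges in distribution to $e^{2 u \xi - 2 u^2}$. Consequently,
\[
 \lim d(\bx, T) = \lim \qr^\bx\bigl((1 - \Lambda)_+\bigr) = \ex \bigl(1 - e^{2 u \xi - 2 u^2}\bigr)_+ = \pr(|\xi| \le u) = \erf(u / \sqrt{2}) .
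\]
This proves~\eqref{eq:profile} for finite $s$. The case $s = \infty$ follows by monotonicity in $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
The function $t \mapsto P_t \ind$ is continuous in $L^2(m)$, and the transition kernels are absolutely continuous. By dominated convergence, $P_{s + t} \ind(x) = P_s P_t \ind(x)$ is continuous in $t$ for all $s > 0$ and $x \in D$. Since $\zeta > 0$, we get~\ref{a1}.

If the density is bounded at time $t_0$, then $P_{t_0}$ is a Hilbert--Schmidt operator, and it maps $L^2(m)$ continuously into the space of bounded functions. There is therefore an orthonormal basis of bounded eigenfunctions $\ph_j$, with $P_t \ph_j = e^{-\lambda_j t} \ph_j$ everywhere and $\lambda_1 \le \lambda_2 \le \ldots$ By irreducibility, $\lambda_1 < \lambda_2$ and $\ph_1 > 0$ almost everywhere, and then everywhere, by absolute continuity. We have $\lambda = \lambda_1 > 0$, for otherwise $\langle P_t \ind, \ph_1 \rangle = \langle \ind, \ph_1 \rangle$ and the process would be conservative. For $t \ge t_0$,
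\[
 \|e^{\lambda t} P_t f - \langle f, \ph_1 \rangle \ph_1\| \le C e^{-(\lambda_2 - \lambda) t} \|f\| ,
\]
which is~\ref{a2} with $\alpha = \ph_1 m / m(\ph_1)$ and $\eta = m(\ph_1) \ph_1$. The functions $\ph_j / \ph_1$ are eigenfunctions of the conditioned process, and they form an orthonormal basis of $L^2(\pi)$. Hence
\[
 \sigma^2 = 2 \, m(\ph_1)^2 \sum_{j \ge 2} \frac{\langle \ph_1^2, \ph_j \rangle^2}{\lambda_j - \lambda} \, ,
\]
and this is zero only when $\ph_1$ is constant. Finally, the density of the killed Brownian motion is bounded by the Gaussian kernel, and its ground state is not constant, because it is an eigenfunction of the Laplace operator with a nonzero eigenvalue.
\end{proof}

%
%

\section{\uppercase{Poles apart}}
\label{sec:singular}

In this section $N \ge 2$ is fixed, $X(t)$ is the Brownian motion in a connected open set of finite volume, and constants may depend on $N$. We use the system with one frozen path, for which $\theta_n = N$ and $\theta_1 = 2$. Apart from~\eqref{eq:gap}, we only need the exact identities of Lemmas~\ref{lem:duality} and~\ref{lem:change}.

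\begin{proof}[Proof of Theorem~\ref{thm:singular}]
We show that a long stay near the boundary at least doubles the likelihood ratio of the two laws.

\emph{Step 1.} If the frozen path $\omega$ is continuous, then the system does not become extinct. Indeed, on a bounded time interval $\omega$ stays in a compact subset of $D$. Each time a free particle dies, it is reborn on $\omega$ and survives until the end of the interval with probability bounded away from zero.

Write $q(y, \by)$ for the probability that the spine starts with a given particle at $y$, when the other particles are at $\by$. We use Lemma~\ref{lem:change} with $r = 1$, and the formula $\ex B_l^{-1} = N / (N - 1)$ for the system with a frozen path. It follows that the law of the spine on $[0, t]$, restricted to $\{t < \tau_\infty\}$, has density
\begin{equation}
\label{eq:density}
 \Lambda_t(\omega) = \frac{S(\bx) e^{-\lambda t}}{\eta(\omega(t))} \, \ex_\omega^{0, \by}\biggl(\Bigl(\frac{N}{N - 1}\Bigr)^{J(t)} q(\omega(t), Y(t))\biggr)
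\end{equation}
with respect to $\qr^\bx$. Here $\by$ is $\bx$ with one particle at $\omega(0)$ removed. Under $\qr^\bx$ the densities $\Lambda_t$ form a nonnegative supermartingale, so they have a finite limit $\Lambda_\infty$ along integer times. It is enough to prove that $\Lambda_\infty = 0$ almost surely. Indeed, the set of paths which are alive at time $t$ and satisfy $\Lambda_t \le \eps$ has probability at most $\eps$ for the spine, while its $\qr^\bx$-probability then tends to one.

\emph{Step 2.} Define $\chi > 1$ by $N / (N - 1) = ((N + 1) / N)^\chi$, and fix $\lambda' \in (\lambda / \chi, \lambda)$. By~\eqref{eq:gap}, $\pr^y(\zeta > t) \le C e^{-\lambda t}$, and so $\ex^y e^{\lambda' \zeta}$ is bounded on $D$. The Brownian motion leaves $D$ through a regular boundary point, so such a point exists. As $y$ approaches it, $\pr^y(\zeta > t) \to 0$ for every $t > 0$, and hence $\ex^y e^{\lambda' \zeta} \to 1$. We can thus choose a closed ball $K \subseteq D$ on which $\ex^y e^{\lambda' \zeta} \le \tfrac{5}{4}$.

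Suppose that $\omega$ stays in $K$ during $[s, s + T]$. The operator $A^1_{s, s + T}$ describes a single particle which is always reborn in $K$, with weight $2 / (N + 1) \le \tfrac{2}{3}$ for each rebirth. By Markov's inequality, the probability that it dies exactly $l$ times is at most $C (\tfrac{5}{4})^l e^{-\lambda' T}$. By Lemma~\ref{lem:duality} with $k = 1$, for every $\bz \in D^{N - 1}$,
\[
 \ex_\omega^{s, \bz} \Bigl(\frac{N}{N + 1}\Bigr)^{J(s + T)} = U_1 A^1_{s, s + T} \ind(\bz) \le C e^{-\lambda' T} \sum_{l = 0}^\infty \Bigl(\frac{5}{6}\Bigr)^l .
\]
Jensen's inequality for the function $v^{-\chi}$ now yields
\begin{equation}
\label{eq:growth}
 \ex_\omega^{s, \bz} \Bigl(\frac{N}{N - 1}\Bigr)^{J(s + T)} \ge c \, e^{\chi \lambda' T} .
\end{equation}

\emph{Step 3.} We have $q(y, \by) \ge c$ for all $y \in K$ and $\by \in D^{N - 1}$. To see this, note that $\pr^x(\zeta \le 1)$ is bounded away from zero, because $D$ has finite volume. Hence, with probability bounded away from zero, the particle started at $y$ stays in a slightly larger ball contained in $D$ until time $1$, and each of the other particles dies before time $1$, is reborn on that particle, and survives until time $1$. On this event all particles descend from the one at $y$.

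Since also $q \le 1$ and $c \le \eta \le C$ on $K$, formulas~\eqref{eq:density} and~\eqref{eq:growth} and the Markov property imply that
\[
 \Lambda_{s + T}(\omega) \ge c \, e^{(\chi \lambda' - \lambda) T} \Lambda_s(\omega)
\]
on the set $E_s$ of paths which stay in $K$ during $[s, s + T]$. Here $c$ depends neither on $s$ nor on $T$. We fix an integer $T$ such that the factor on the right-hand side is at least~$2$.

By~\eqref{eq:gap}, for every $x \in D$ we have $\qr^x(E_s) \to \qr^\pi(E_0) > 0$ as $s \to \infty$. The event that $E_s$ occurs for infinitely many integers $s$ therefore has $\qr^x$-probability at least $\qr^\pi(E_0)$ for every $x$. It is invariant under integer time shifts, and so, by the Markov property and L\'evy's zero-one law, it has probability one. On this event $\Lambda_\infty \ge 2 \Lambda_\infty$, that is, $\Lambda_\infty = 0$.
\end{proof}

%
%

\end{document}
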